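# Dark Energy as a Relic of a Dynamical Vacuum-Energy Cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the exponential gravity of Lecian and Montani, dark energy is what remains after the vacuum energy has been cancelled by a geometrical cosmological term. That cancellation must be tuned to one part in $10^{120}$. We construct an action in which it follows from the dynamics. The action uses a preferred foliation and five variables that depend on time only, and the vacuum energy drops out of it exactly. For a flat Friedmann–Robertson–Walker (FRW) Universe with arbitrary amounts of radiation and dust, the standard Friedmann law is an exact solution, with a relic energy density independent of the vacuum energy. We prove that this solution is an attractor, with an explicit convergence rate and an explicit basin of order-one size. The result holds after any earlier thermal history with $0\le c_s^2\le1/3$, and no future boundary condition is needed. Linear inhomogeneous perturbations of the attractor are exactly those of General Relativity. The value of the relic remains a parameter.

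## Introduction

Quantum field theory suggests a vacuum-energy density $\epsilon_{vac}$ up to $10^{120}$ times larger than the density that accelerates the Universe today. Lecian and Montani [1] approached this discrepancy with an exponential gravitational Lagrangian, which contains an intrinsic cosmological term $\epsilon_\Lambda$. They found that a deSitter phase of low curvature requires $\epsilon_{vac}/\epsilon_\Lambda=-1+\delta$, and they identified the remainder with dark energy. The origin of the tuning $|\delta|\sim10^{-120}$ was left open. Weinberg's argument [2] excludes removing it with fields that simply settle to constant values.

The main attempts to make such a cancellation automatic fall into two classes. The first keeps the Einstein equations and reinterprets the cosmological term. In unimodular gravity [3] this term is an integration constant, which still has to be tuned. In vacuum-energy sequestering [4] and its recent higher-dimensional relatives [5], it is fixed by global constraints on the whole of space-time, including the future. Being constant, it cannot follow a change of the vacuum energy.

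The second class lets the cancellation proceed in time, and its difficulty is to spare ordinary matter. Self-tuning scalar-tensor theories [6, 7, 8] reach a late-time state independent of $\epsilon_{vac}$. Matter eras have been exhibited in them for selected initial data, but other data can screen matter too [8]. A recent vector model does not re-enter the hot Big Bang [9]. The models of [10, 11] recover radiation-like and matter-like eras, using additional local fields or higher curvature terms. The gravitational aether [12], postulated at the level of the field equations, makes the expansion respond to $\epsilon+p$. Radiation then gravitates $4/3$ times more strongly than dust.

Here we give an action for which

$$
3H_F^2=\epsilon_*+\epsilon_m+\epsilon_r \tag{1}
$$

is an exact attractor for every value of $\epsilon_{vac}$. The densities $\epsilon_m$ and $\epsilon_r$ of dust and radiation are arbitrary, and $\epsilon_*>0$ is a parameter of the action. The linear inhomogeneous perturbations of the attractor are those of General Relativity (GR). We know of no earlier cancellation mechanism, posed as an initial-value problem, for which both properties have been established.

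Several ingredients are borrowed. Sourcing the expansion by $\epsilon+p$ is the idea of [12], and our variable $\tau$ is the unimodular time of [3] per unit volume. A spatially constant dark energy without local dynamics appears in cuscuton gravity [13] and in [14]. The emergence of constant mean curvature from a modified $K^2$ term is known in Hořava-type models [15]. Our variable $y$ is a state observer in the sense of control theory [16]. What is new is the action that combines them and the proof of its attractor.

Section 1 derives the field equations, and Section 2 explains how they avoid the tuning. Section 3 constructs the Lagrangian density. Section 4 proves the attractor property, and Section 5 treats perturbations. Section 6 collects the results, and Section 7 discusses their limits.

## 1. Generalized Gravitational Action

We set $8\pi G=c=1$ and use the signature $(-+++)$. Space-time is foliated by compact connected slices without boundary. Each has metric $\gamma_{ij}$, covariant derivative $\nabla_i$, curvature ${}^{(3)}\!R$ and unit normal $n^\mu$. The lapse is $N>0$. The extrinsic curvature is $K_{ij}=\sigma_{ij}+\frac13K\gamma_{ij}$, with $\sigma_{ij}$ traceless and $\sigma^2=\sigma_{ij}\sigma^{ij}$.

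Matter couples minimally to $g_{\mu\nu}$. Its density $\epsilon=T_{\mu\nu}n^\mu n^\nu$ and mean pressure $p=\frac13\gamma^{\mu\nu}T_{\mu\nu}$ include the vacuum contribution.

We introduce five functions $\varrho,\tau,h,q,j$ of the time $t$ alone, with $h>0$, and add to the Einstein–Hilbert and matter actions one further term:

$$
S=S_{EH}+S_M+\int d^4x\sqrt{-g}\,\Big[\tfrac13K^2+\varrho+\tau\dot\varrho-3j\dot q-KW\Big], \tag{2}
$$

$$
W=F(h,q)-\tau h-j\,f(h,q). \tag{3}
$$

A dot denotes $n^\mu\partial_\mu$, a prime denotes $d/dt$, and the subscripts $h,q$ denote partial derivatives. The functions $F$ and $f$ are given in Section 3.

Let $V(t)$ be the volume of a slice and $\langle\cdot\rangle$ the average over it. We consider expanding solutions, $V'>0$, and define

$$
s=\tfrac13\ln V,\qquad D=\frac{d}{ds},\qquad u=\frac{\langle N\rangle}{s'} .
$$

The $K^2$ term in (2) cancels the one in $S_{EH}$. Up to boundary terms,

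$$
S=S_M+\int dt\,d^3x\,N\sqrt\gamma\,\Big[\tfrac12\big({}^{(3)}\!R+\sigma^2\big)+\varrho\Big]+\int dt\,V\big(\tau\varrho'-3jq'+W'\big).
$$

Varying $\tau,h,j,q,\varrho$, in this order, gives

$$
D\varrho=-3h,\quad \tau=F_h-jf_h,\quad Dq=f,\quad (D+3+f_q)j=F_q,\quad u=(D+3)\tau. \tag{4}
$$

Varying the lapse and the shift gives

$$
\varrho=\epsilon+\tfrac12\sigma^2-\tfrac12{}^{(3)}\!R,\qquad \nabla^j\sigma_{ij}=T_{\mu i}n^\mu. \tag{5}
$$

The added term in (2) depends on $\gamma_{ij}$ only through $\sqrt\gamma$. The traceless spatial Einstein equations are therefore unchanged.

It remains to take $\delta\gamma_{ij}=2\psi\gamma_{ij}$. Then $\sigma^2$ is invariant and $\delta{}^{(3)}\!R=-2\psi\,{}^{(3)}\!R-4\nabla^2\psi$. Equations (4) imply $DW=3jf-hD\tau$, so that $\tau\varrho'-3jq'+W'=-h\langle N\rangle$. Using (5), we obtain

$$
-\nabla^2N+\Big[\sigma^2+\varrho+\tfrac12(\epsilon+3p)\Big]N=\tfrac32h\langle N\rangle. \tag{6}
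$$

**Constant mean curvature.** The tensor $X_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}$ is conserved and has no anisotropic stress. Its density $\epsilon_\Lambda$ and energy flux $Q_i$ follow from (5) and the Gauss–Codazzi equations. Its pressure $p_\Lambda$ follows from (6) and the Raychaudhuri equation. They are

$$
\epsilon_\Lambda=\tfrac13K^2-\varrho,\qquad Q_i=\tfrac23\nabla_iK,\qquad \epsilon_\Lambda+p_\Lambda=-\tfrac23\dot K-\frac{h\langle N\rangle}{N}. \tag{7}
$$

We insert these into the conservation law

$$
\dot\epsilon_\Lambda+K(\epsilon_\Lambda+p_\Lambda)+N^{-2}\nabla^i(N^2Q_i)=0 .
$$

With $\bar K=\langle NK\rangle/\langle N\rangle$, the first of (4) reads $\varrho'=-h\langle N\rangle\bar K$, and we find

$$
\tfrac23\nabla^i\big(N^2\nabla_iK\big)=h\langle N\rangle N\,(K-\bar K). \tag{8}
$$

Multiply by $K-\bar K$ and integrate over the slice. The left side is non-positive and the right side is non-negative, so $K=\bar K$.

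Every expanding solution thus has constant mean curvature, $K=3H(t)$, with $u=1/H$. The metric equations become

$$
G_{\mu\nu}=T_{\mu\nu}-\epsilon_\Lambda(t)\,g_{\mu\nu}-\frac{\dot\epsilon_\Lambda}{K}\,\gamma_{\mu\nu},\qquad \epsilon_\Lambda=3H^2-\varrho. \tag{9}
$$

Conversely, (9) with $K=3H(t)$, together with (4), gives back (5) and (6) by the same geometrical identities. The theory is therefore GR with a time-dependent cosmological term and the pressure needed to conserve it. The evolution of that term is fixed by (4).

### 1.1 Lagrangian approach for the FRW model

Take a flat FRW metric on a torus of any size, so that $D=d/d\ln a$. Equations (4)–(6) give

$$
\varrho=\epsilon,\qquad h=\epsilon+p,\qquad \frac1H=(D+3)\tau. \tag{10}
$$

The last relation replaces the Friedmann equation. Conversely, for conserved matter, any solution of (4) and (10) with $u>0$ solves (9). The time-time component of (9) defines $\epsilon_\Lambda$, and the spatial components follow from conservation.

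## 2. The vacuum-energy problem

The tuning found in [1] cannot be removed by changing the function of the curvature. For a Lagrangian $\frac12\mathcal F(R)$, a deSitter solution obeys $2\mathcal F-R\,d\mathcal F/dR=4\epsilon_{vac}$ with $R=12H^2$. Put $\epsilon_\Lambda=-\mathcal F(0)/2$, and suppose that $0<d\mathcal F/dR\le C$ between $0$ and $R$. Then

$$
|\epsilon_{vac}+\epsilon_\Lambda|\le6CH^2. \tag{11}
$$

The derivative $d\mathcal F/dR$ is the inverse of the effective Newton constant. Unless gravity becomes extremely weak, two constants of the action must therefore cancel to within about $H^2$. The model of [1] is the case $\mathcal F=-2\Lambda e^{-R/2\Lambda}$ in our conventions.

The action (2), by contrast, is exactly invariant under

$$
\epsilon_{vac}\to\epsilon_{vac}+\text{const},\qquad \varrho\to\varrho+\text{const},
$$

with the same constant. The set of metric solutions is thus independent of $\epsilon_{vac}$, including the contributions of matter loops to it.

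Unimodular gravity shares this invariance, but there an integration constant takes the place of $\epsilon_{vac}$. Its effect on $H$ grows as $a^4$ in the radiation era. We need instead a theory whose integration constants decay.

A simple example has no such constants at all. Drop $q$ and $j$, and take $F_h=\frac29\sqrt{3/h}$. For dust, (10) gives $1/H=\frac92\tau$, that is, $3H^2=\epsilon_m$. For radiation it gives $1/H=5\tau$, that is, $3H^2=\frac{27}{25}\epsilon_r$. This already improves on the factor $4/3$ of [12]. The pair $(q,j)$ will remove the remaining mismatch by tracking the radiation fraction.

## 3. Lagrangian Density of the Global Variables

On the domain $h>0$, $0<y<4$, we define

$$
y=e^qh^{-3/2},\qquad f=-\tfrac12(11+y),\qquad r=\tfrac34hy,\qquad m=h(1-y). \tag{12}
$$

The quantities $r$ and $m$ will act as estimates of $\epsilon_r$ and $\epsilon_m$. We also set

$$
\begin{gathered}
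U(b)=\Big(\frac{3}{\epsilon_*+mb^{-3}+rb^{-4}}\Big)^{1/2},\qquad U\equiv U(1),\qquad \bar\tau=\int_0^1b^2U(b)\,db,\\
I_k=\int_0^1U(b)^3\,b^{-k}db\quad(k=1,2),\qquad \mu=\frac r{18}(I_2-I_1).
\end{gathered}\tag{13}
$$

These are smooth functions of $(h,q)$, because $m+r>0$ and $U(b)=O(b^2)$ as $b\to0$.

Consider the vector field

$$
\mathcal D=-(3+y)h\,\partial_h+f\,\partial_q=-3m\,\partial_m-4r\,\partial_r ,
$$

which generates the dilution of dust and radiation. Since $\mathcal DU(b)=b\,\partial_bU(b)$, integration by parts gives

$$
(\mathcal D+3)\bar\tau=U,\qquad \mathcal DI_1=U^3,\qquad \mathcal DI_2=U^3+I_2 .
$$

We also have $\partial_r\bar\tau=-I_2/6$ and $\partial_m\bar\tau=-I_1/6$, while $\partial_q=r\partial_r-\frac43r\partial_m$ at fixed $h$. It follows that

$$
\mathcal D\mu=\frac r{18}(4I_1-3I_2)=\bar\tau_q. \tag{14}
$$

Let $J(h,q)=\int_{e^{2q/3}}^h\mu(\tilde h,q)\,d\tilde h$. We define $F$ by

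$$
F_h=\bar\tau+f_hJ,\qquad F_q=(\mathcal D+3+f_q)J. \tag{15}
$$

To check that these two equations are compatible, we compute

$$
\partial_hF_q-\partial_qF_h=\mathcal D\mu-\bar\tau_q+\big[3+f_q-\partial_h\big((3+y)h\big)\big]\mu .
$$

This vanishes by (14), since $f_q=-y/2$ and $\partial_h((3+y)h)=3-y/2$. The domain is simply connected, so $F$ exists. It is unique up to a constant, which adds only a boundary term to (2).

The action is now fully specified. Its only free parameter besides $G$ is $\epsilon_*$. Neither $F$ nor $f$ contains the vacuum energy or the abundances of dust and radiation.

## 4. Friedmann Dynamics

We describe the matter by the function

$$
x(s)=-3-D\ln h=3\,\frac{dp}{d\epsilon}=3c_s^2, \tag{16}
$$

and make two assumptions.

- **(A)** The function $x(s)$ is smooth and $0\le x\le1$.
- **(B)** At each time, either $h\ge19\epsilon_*$ or $x\le1/5$.

Assumption (A) allows mass thresholds and crossovers. No estimate below involves $Dx$ before the final radiation-dust stage. Arbitrarily close approximations to equilibrium first-order transitions, during which $x=0$, are therefore covered for any latent heat.

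Assumption (B) says that the relic does not dominate while radiation is still important. It holds in our Universe by several orders of magnitude. We identify $\epsilon_{vac}$ with the limit of $\epsilon$ at infinite dilution.

We trade $(q,j)$ for $y$ and $\eta=-f_h(j-J)$, where $f_h=3y/4h$. By (4) and (15), $\tau=\bar\tau+\eta$. The equation $Dq=f$ becomes

$$
Dy=\tfrac12y\,(3x-2-y). \tag{17}
$$

On functions of $(h,q)$ we have $D=\mathcal D-(x-y)h\,\partial_h$. Hence

$$
(D+3+f_q)(j-J)=(\mathcal D-D)J=h\mu\,(x-y).
$$

Since $D\ln f_h=2+\frac52x-\frac12y$, this gives

$$
D\eta=\big(\tfrac52x-1\big)\eta-\tfrac34y\mu\,(x-y). \tag{18}
$$

Finally, the last of (10) becomes

$$
\frac1H=U+\Gamma\,(x-y)+\big(2+\tfrac52x\big)\eta,\qquad \Gamma=-h\bar\tau_h-\tfrac34y\mu. \tag{19}
$$

Equations (17)–(19) are exact. Their two integration constants can be taken to be the initial values $y_i$ and $H_i$.

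By (A), the interval $0<y\le1$ is preserved by (17), and we choose $y_i$ in it. Equation (18) is linear in $\eta$, so $y$ and $\eta$ exist for all later $s$. The only possible breakdown is that the right side of (19) reaches zero.

**Bounds on the coefficients.** For $0<y\le1$ we have $m\ge0$ and $U(b)\le U$. Define

$$
A=-(r\partial_r+m\partial_m)\bar\tau=\tfrac16\int_0^1b^2U(b)^3\big(mb^{-3}+rb^{-4}\big)\,db .
$$

Then $0\le A\le\bar\tau/2$ and $\mathcal D\bar\tau\ge3A$. Hence $U=3\bar\tau+\mathcal D\bar\tau\ge9A$.

Next, the weight $w(b)=rU(b)^3/6b^2$ satisfies $0\le w\le Ub^2/2$, and

$$
\mu=\tfrac13\int_0^1w\,(1-b)\,db,\qquad \bar\tau_q=\int_0^1w\,\big(\tfrac43b-1\big)\,db .
$$

The first formula gives $0\le\mu\le U/72$. Estimating the second separately on $b<3/4$ and $b>3/4$ gives $|\bar\tau_q|\le9U/512$. Since $\Gamma=A+\frac32\bar\tau_q-\frac34y\mu$, we conclude that

$$
0\le\mu\le\frac U{72},\qquad |\Gamma|\le\Big(\frac19+\frac{27}{1024}\Big)U<\frac U7. \tag{20}
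$$

**General thermal history.** Let $U_0=\sqrt{3/(\epsilon_*+h)}$, so that $U_0\le U\le2U_0/\sqrt3$. The ratio $\xi=\eta/U_0$ obeys, by (18) and (20),

$$
|D\xi+\kappa\xi|\le\frac{|x-y|}{48\sqrt3},\qquad \kappa=1-\frac52x+\frac{(3+x)h}{2(h+\epsilon_*)}. \tag{21}
$$

If $x\le1/5$, then $\kappa\ge1/2$. If $h\ge19\epsilon_*$, then $\kappa\ge(97-81x)/40\ge2/5$. Thus (B) ensures $\kappa\ge2/5$ at all times.

Let $\Delta\le1$ be the supremum of $|x-y|$. Integrating (21), we can write $\xi=\xi_iE+\xi_f$, where

$$
0<E\le\Big(\frac{a_i}a\Big)^{2/5},\qquad |\xi_f|\le\frac{5\Delta}{96\sqrt3}<\frac{2\Delta}{63}
$$

(the last inequality being strict for $\Delta>0$). Inserting this into (19) gives

$$
\Big|\frac uU-1\Big|\le\frac27\Delta+\frac92|\xi_i|\Big(\frac{a_i}a\Big)^{2/5}. \tag{22}
$$

The term $\xi_iE$ keeps its sign. If $\xi_i\ge-1/7$, we therefore have $u\ge U/14$ forever. Since $U\ge U_0$ and $U_0$ increases, $H$ is bounded and the solution lasts for infinite proper time.

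The condition on $\xi_i$ holds for all initial data with

$$
x_i\ge\tfrac12,\qquad 0<y_i\le1,\qquad 0<3H_i^2\le\tfrac43(\epsilon_*+h_i). \tag{23}
$$

Indeed, (19) and (20) then give

$$
\big(2+\tfrac52x_i\big)\xi_i\ge\frac{\sqrt3}2-\frac{16}{7\sqrt3}>-\frac{13}{28},\qquad 2+\tfrac52x_i\ge\frac{13}4 .
$$

For a radiation-dominated start, (23) allows every expansion rate from zero to about $4/3$ of the standard one.

Equation (22) shows that the cancellation works throughout the thermal history. The quantity $3/U^2$ lies between $\epsilon_*+\frac34h$ and $\epsilon_*+h$. By (A), so does the standard expression $\epsilon_*+\epsilon-\epsilon_{vac}=\epsilon_*+3\int_s^\infty h\,d\tilde s$. Once the initial transient has decayed, $H$ stays within a fixed factor of its standard value, however the vacuum energy changes.

**Radiation and dust.** Suppose that from some scale factor $a_1$ onward the matter consists of radiation and dust. Then

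$$
h=\epsilon_m+\tfrac43\epsilon_r,\qquad x=\frac{4\epsilon_r}{3h},\qquad Dx=-x(1-x).
$$

Combining the last equation with (17), we find

$$
D(x-y)=-\big(1-x+\tfrac12y\big)(x-y).
$$

In particular $y=x$, $\eta=0$ is an exact solution. On it $r=\epsilon_r$ and $m=\epsilon_m$, so that (19) reduces to the Friedmann law (1).

For any other solution, put $d=|x-y|<1$. Since $1-x+\frac12y\ge\frac12(1-d)$, we have $Dd\le-\frac12d(1-d)$. Hence

$$
d\le\hat d\,\Big(\frac{a_1}a\Big)^{1/2},\qquad \hat d=\frac{d_1}{1-d_1}.
$$

Equation (21) then gives

$$
|\xi|\le\Big(|\xi_1|+\frac{10\,\hat d}{48\sqrt3}\Big)\Big(\frac{a_1}a\Big)^{2/5}.
$$

From the definitions, $|U^2H_F^2-1|\le d/3$. This implies $|UH_F-1|\le d/5$ and $UH_F\le2/\sqrt3$. We also have $U_0H_F\le1$. We now multiply (19) by $H_F$ and use

$$
\frac15+\frac2{7\sqrt3}+\frac{45}{48\sqrt3}<1
$$

to obtain our main estimate:

$$
\boxed{\;\Big|\frac{H_F}{H}-1\Big|\le\Big(\frac{d_1}{1-d_1}+\frac92|\xi_1|\Big)\Big(\frac{a_1}{a}\Big)^{2/5},\qquad a\ge a_1.\;} \tag{24}
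$$

It holds through the radiation, matter and dark-energy eras, and through the transitions between them.

If the evolution starts at $a_1$ with $y_1=x_1$, the restriction on the initial expansion rate can be dropped. In this case $y=x$ always, and $H_F/H-1=(2+\frac52x)\eta H_F$ keeps its sign. The logarithmic derivative of its modulus is at most

$$
\frac52x-1-\frac{3h}{2\,[\epsilon_*+h(1-x/4)]}.
$$

This is negative for $x\le2/5$. For $x>2/5$, (B) gives $\epsilon_*+h(1-x/4)<h$, so it is negative again. Thus $H_F/H$ stays between its initial value and $1$, and (24) holds for every $H_1>0$.

**deSitter regime.** By (9) and (10),

$$
\epsilon_\Lambda+\epsilon_{vac}=\epsilon_*+3\,(H^2-H_F^2).
$$

Estimate (24) therefore gives, as $a\to\infty$ and for $\epsilon_{vac}\ne\epsilon_*$,

$$
3H^2\to\epsilon_*,\qquad \frac{\epsilon_{vac}}{\epsilon_\Lambda}\to-1+\delta,\qquad \delta=\frac{\epsilon_*}{\epsilon_*-\epsilon_{vac}}. \tag{25}
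$$

This is the relation that had to be imposed in [1]. Here it is the outcome of the evolution, for either sign of $\epsilon_{vac}$.

## 5. Linear Perturbations

**Local modes.** Consider a perturbation with wave number $k\neq0$ about any of the solutions above. Its spatial average vanishes, so it does not perturb the five global variables at first order. Equations (5) and (6) give

$$
\delta{}^{(3)}\!R=2\,\delta\epsilon,\qquad \nabla^j\sigma_{ij}=\delta(T_{\mu i}n^\mu),\qquad \Big(\frac{k^2}{a^2}+\frac32h\Big)\frac{\delta N}N=-\frac12\,\delta(\epsilon+3p). \tag{26}
$$

Up to spatial diffeomorphisms, the scalar metric perturbations are the curvature, the shear and the lapse. All three are fixed by the matter variables, so there is no additional scalar mode. Inside the horizon, the last of (26) is the Poisson equation with the usual Newton constant.

The extra terms in (9) have no vector or tensor part. Gravitational waves therefore obey the Einstein equations and travel at the speed of light.

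On the attractor, $\epsilon_\Lambda=\epsilon_*-\epsilon_{vac}$ is constant. The linearized equations (9) are then exactly those of GR with cosmological constant $\epsilon_*$, supplemented by $\delta K=0$.

This last condition is only a gauge choice in GR. A displacement of the slices changes $\delta K$ by a multiple of $k^2/a^2-3\dot H=k^2/a^2+\frac32h$, which is positive. Every linear perturbation of GR with $k\ne0$ can thus be brought to $\delta K=0$ in exactly one way. The two theories have the same perturbations, for any description of the matter.

**A mismatch of the $K^2$ term.** The coefficient $\frac13$ in (2) is matched to the renormalized Newton constant, and no symmetry protects this choice. Replace it by $\frac13(1+\zeta)$. In the FRW model, equations (4) are unchanged, while now $\varrho=\epsilon+3\zeta H^2$.

For $\zeta<1$ there is still an exact solution,

$$
3H^2=\epsilon_*+\frac{\epsilon_m+\epsilon_r}{1-\zeta},
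$$

because $\varrho$ is again the sum of a constant, a dust term and a radiation term. The relic is unaffected.

To test stability, we linearize about pure radiation, neglecting $\epsilon_*$. There $x=y=1$, $\mu=U/180$ and $\Gamma=9U/80$. For $\delta h/h\propto a^{\nu-1/2}$, equations (16)–(18) and (13) give

$$
\delta x=\big(\tfrac12-\nu\big)\frac{\delta h}h,\quad \delta y=\frac{3\,\delta x}{2\nu},\quad \frac{\delta\eta}U=-\frac{\delta x-\delta y}{240\,\nu},\quad \frac{\delta U}U=-\frac{\delta h}{2h}+\frac{\delta y}6 .
$$

Equation (19) then yields

$$
\frac{\delta H}H=\frac{(\nu+\frac92)(36\nu^2-1)}{320\,\nu^2}\,\frac{\delta h}h .
$$

We combine this with $\delta\varrho=3\,\delta h/(\frac92-\nu)=6\zeta H\delta H$ and $3H^2=\frac34h$, and obtain

$$
144\zeta\,\nu^4+(2560-2920\zeta)\,\nu^2+81\zeta=0. \tag{27}
$$

For $0<\zeta<40/49$, both roots $\nu^2$ are negative, and all four modes decay as $a^{-1/2}$. For $\zeta<0$, one root exceeds $1/4$ and a mode grows. The value $\zeta=0$ is therefore the endpoint of an order-one interval in which the radiation era is linearly stable. The nonlinear results of Section 4 concern $\zeta=0$ only.

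## 6. Proposal for an explanation of the cosmological term

We can now state the complete result. Consider the action (2), with $f$ and $F$ given by (12) and (15). Let $\epsilon_{vac}$ be any real number and $\epsilon_*$ any positive number. Let the matter in a flat FRW Universe satisfy (A) and (B), and let it consist eventually of radiation and dust.

1. The metric solutions do not depend on $\epsilon_{vac}$. In the radiation-dust stage, the Friedmann law (1) is an exact solution for all abundances.
2. Every solution with initial data in (23) expands for infinite proper time and obeys (22). It converges to (1) at the rate (24), and it reaches the cancellation (25).
3. The linear inhomogeneous perturbations of the attractor coincide with those of GR.

The gain over [1] can be expressed in numbers. There, two constants of the action must agree to one part in $10^{120}$. In unimodular gravity, the same precision is demanded of the initial data at the Planck epoch. Here, the initial value of $\epsilon_\Lambda+\epsilon_{vac}$ may lie anywhere between about $-\epsilon_r$ and $\frac79\epsilon_r$, with $\epsilon_r$ evaluated at the initial time. At the Planck epoch this is an order-one condition.

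Weinberg's argument does not apply, because the action selects a foliation and the variable $q$ never becomes constant. Ordinary matter is not screened, because the action responds to the rate of change of the density. That rate vanishes for the vacuum, but not for dust or radiation.

## 7. Concluding Remarks

We have turned the vacuum-energy cancellation of [1] into an attractor of an action principle. The attractor reproduces the standard expansion history and its linear inhomogeneous perturbations exactly, and it is reached from initial data alone.

This is not a complete solution of the cosmological-constant problem. The relic $\epsilon_*$ is insensitive to the vacuum energy, but its value is not predicted. The function $F$ was designed to reproduce (1), and we have no microscopic derivation of it. The theory has a preferred foliation and depends on averages over whole slices.

The nonlinear attractor has been proved for flat FRW metrics under (A) and (B). These assumptions exclude slow-roll inflation, coherently oscillating scalar fields and reheating far from equilibrium. We have not established nonlinear well-posedness for inhomogeneous data. Nor have we studied graviton loops, curvature-squared corrections or the quantization of the global variables.

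Finally, the theory departs from GR whenever the plasma is not a fixed mixture of dust and radiation. Electron–positron annihilation is one such episode, and (17)–(19) determine the resulting change in $H$. Computing its effect on primordial nucleosynthesis would provide a direct test.
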